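\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsubsection}

\newcommand{\OO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\tr}{\operatorname{tr}}
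\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bir}{\mathrm{bir}}

\begin{document}

\title[Wild permutation and toric quotients]{A vanishing theorem for wild permutation and toric quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the quotient of a toric variety in characteristic $p$ by a finite group which preserves the torus. We show that $R\pi_*\OO_Y=\OO_X$ for every resolution $\pi:Y\to X$, with no condition on the order of the group. The same holds for permutation quotients of smooth varieties, for quotients of ordinary abelian varieties, and for the ordinary locus of the coarse moduli space $A_g$. Consequently these singularities are rational as soon as they are Cohen--Macaulay.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Quotient singularities in characteristic zero are rational. In characteristic $p$ this remains true for groups of order prime to $p$ \cite[Theorem~2]{CR1}. A wild quotient $X$, however, is rarely Cohen--Macaulay, and the sheaves $R^i\pi_*\OO_Y$ attached to a resolution $\pi:Y\to X$ need not vanish. The basic wild quotients are the varieties $\A^n/G$ with $G\subset S_n$ permuting the coordinates. They are $F$-pure \cite[\S6]{HH} and canonical \cite{Y2}, which raises the question whether the vanishing survives for them. We prove that it does, for every group and in every dimension.

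Let $k$ be a field of characteristic $p>0$. A \emph{variety} is an integral separated $k$-scheme of finite type. A \emph{modification} is a proper birational morphism of varieties, and a \emph{resolution} is a modification with regular source. We call a variety $X$ \emph{birationally acyclic} if
\[
\varinjlim_{\pi:X'\to X}R^i\pi_*\OO_{X'}=0\quad\text{for all }i>0,
\]
the limit being over all modifications. This condition makes sense whether or not $X$ has a resolution. Our main results are the following.

\begin{introthm}\label{thm1}
Let $Z$ be a normal quasi-projective toric variety with split open torus $T$. Let $G$ be a finite group of $k$-automorphisms of $Z$ which preserve $T$, and set $X=Z/G$. Then $X$ is birationally acyclic, and
\[
R\pi_*\OO_Y=\OO_X
\]
for every resolution $\pi:Y\to X$.
\end{introthm}

This covers permutation representations, monomial representations and rings of multiplicative invariants.

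\begin{introthm}\label{thm2}
Assume that $k$ is algebraically closed. The conclusions of Theorem~\ref{thm1} also hold for the following varieties $X$:
\begin{enumerate}
\item $Z^n/G$, with $Z$ a smooth quasi-projective variety and $G\subset S_n$ any subgroup;
\item $A/G$, with $A$ an ordinary abelian variety and $G$ a finite group of automorphisms of the underlying variety;
\item the ordinary locus of the coarse moduli space $A_g$ of principally polarized abelian varieties over $k$.
\end{enumerate}
\end{introthm}

In all these cases duality identifies $R\pi_*\omega_Y[\dim X]$ with the dualizing complex of $X$. Hence Grauert--Riemenschneider vanishing holds if and only if $X$ is Cohen--Macaulay, and then every resolution is rational (Corollary~\ref{duality}).

Some hypothesis on the action is necessary. The quotient of a supersingular abelian surface by $\pm1$ in characteristic two has a non-rational singularity \cite{Kat}, and there are linear counterexamples as well (Example~\ref{examples}).

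For arbitrary finite quotients it was known that the higher direct images of the Witt vector sheaf vanish up to torsion \cite{BE,CR2}. This gives no information on $\OO_Y$. Baudin, Kawakami and R\"osler \cite{BKR} ask whether Cohen--Macaulay klt singularities satisfy Grauert--Riemenschneider vanishing. They prove this in degree one, and hence in dimension three. They also show that $R^{\dim X-1}\pi_*\OO_Y=0$ for klt singularities. Our results answer their question for the quotients above, in all degrees and dimensions. We do not settle it for other singularities, nor do we classify all wild quotients for which the vanishing holds.

The main ingredient is a statement about fibrations. For a finitely generated field $F$ over $k$, let $H^i(F)$ be the limit of the groups $H^i(X,\OO_X)$ over all proper models $X$ of $F$.

\begin{introthm}\label{thm3}
Let $E$ be a finitely generated field over $k$, and let $\sT$ be a torsor under an $E$-torus. Then $H^i(E)\to H^i(E(\sT))$ is an isomorphism for all $i$.
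\end{introthm}

We outline the argument. In Theorem~\ref{thm1} one may take $Z$ projective and $G$ a $p$-group. By passing to the generic fibre of an invariant monomial and using induction, we see that acyclicity can fail only at closed points. Such a failure would be visible in $H^i(k(X))$. Now $k(X)$ is stably the function field of a torsor under a torus over a rational function field, so Theorem~\ref{thm3} applies. The induction forces us to allow imperfect ground fields, and there the torsor need not have a zero-cycle of degree prime to $p$.

Theorem~\ref{thm3} is proved with correspondences, in the spirit of Bloch and Srinivas \cite{BS}. Chatzistamatiou and R\"ulling \cite[\S3.2]{CR1} showed that on smooth varieties the action of an algebraic cycle on $H^i(\OO)$ depends only on its generic fibre. We establish an analogue in which cycles are replaced by coherent sheaves and the varieties may be singular. Euler characteristics then take the place of degrees, as in the work of Esnault, Levine and Wittenberg on the index \cite{ELW}. This is what we need, because a smooth toric compactification of $\sT$ has $\chi(\OO)=1$ whatever the index of $\sT$ may be.

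In \S1 we collect the formal properties of the limits above. In \S2 we construct the action of coherent sheaves, deduce a descent theorem, and prove Theorem~\ref{thm3}. Theorem~\ref{thm1} is proved in \S3. In \S4 we prove Theorem~\ref{thm2}, draw consequences and list some questions. The appendix treats the invariance under $X\mapsto X\times\P^1$.

\section{Birational cohomology}

\subsection{Definition and localization}

\subsubsection{}\label{flattening}
Let $X$ be a variety, $W\to X$ a morphism of finite type, and $\sG$ a coherent sheaf on $W$. The \emph{strict transform} of $\sG$ under a modification $X'\to X$ is its pull-back to $W\times_XX'$ modulo $\OO_{X'}$-torsion. By \cite[I, 5.2.2]{RG} it is flat over $X'$ for a suitable blow-up $X'$. All further strict transforms are then pull-backs. We refer to this as \emph{flattening}. The modifications of $X$ form a cofiltered system, in which the blow-ups are cofinal.

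\begin{definition}
For a variety $X$ we set
\[
H^i_{\bir}(X)=\varinjlim H^i(X',\OO_{X'}),\qquad
\sR^i_X=\varinjlim R^i\pi_*\OO_{X'},
\]
where $\pi:X'\to X$ runs through the modifications.
\end{definition}

The sheaves $\sR^i_X$ are quasi-coherent, and $\sR^0_X=\OO_X$ if $X$ is normal. The limit of the Leray spectral sequences is
\begin{equation}\label{leray}
E_2^{a,b}=H^a(X,\sR^b_X)\Longrightarrow H^{a+b}_{\bir}(X).
\end{equation}
In particular $H^i_{\bir}(X)=\Gamma(X,\sR^i_X)$ for affine $X$. A dominant morphism $W\to X$ of varieties induces a map $H^i_{\bir}(X)\to H^i_{\bir}(W)$, by pull-back to the main component of $W\times_XX'$.

\begin{lemma}\label{local}
\begin{enumerate}
\item If $g:U\to X$ is an \'etale morphism of varieties, then $g^*\sR^i_X=\sR^i_U$.
\item Let $X\to B$ be a dominant morphism of varieties, and regard its generic fibre $X_\eta$ as a variety over $k(B)$. Then $\sR^i_{X_\eta}$ is the restriction of $\sR^i_X$.
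\end{enumerate}
\end{lemma}

\begin{proof}
By flat base change it is enough to see that the modifications pulled back from $X$ are cofinal. For (2), every blow-up of $X_\eta$ extends to one of $X$.

For (1), note that $U\times_XX'$ is integral, being \'etale over $X'$ with integral generic fibre. Let $U'\to U$ be a modification. Flatten $\OO_{U'}$ over $X$, and let $U''\to X'$ be the resulting flat strict transform. The morphism $U''\to U\times_XX'$ is proper and birational. It is flat because its target is \'etale over $X'$. Hence it is an isomorphism, and $U\times_XX'$ dominates $U'$.
\end{proof}

\subsection{Traces}

\subsubsection{}\label{traces}
Let $f:W\to X$ be a proper morphism to a variety with generic point $\eta$. Let $\sG$ be a coherent sheaf on $W$ such that $Rf_*\sG$ is perfect. This holds if $\sG$ is flat over $X$, or if $X$ is regular. A class $\alpha\in H^i(W,\OO_W)$ gives a morphism
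\[
Rf_*(\alpha\otimes\mathrm{id}):Rf_*\sG\longrightarrow Rf_*\sG[i].
\]
We denote its trace \cite[V.3]{Il} by $\tr(\alpha\mid\sG)\in H^i(X,\OO_X)$. It is additive in $\alpha$ and for direct sums in $\sG$. The projection formula, base change for flat sheaves, and the compatibility of traces with pull-back give the following rules.
\begin{itemize}
\item[(T1)] $\tr(f^*\beta\mid\sG)=\chi(W_\eta,\sG_\eta)\cdot\beta$ for $\beta\in H^i(X,\OO_X)$.
\item[(T2)] If $\sG$ is flat over $X$, then $\tr(\alpha\mid\sG)$ commutes with every base change $X_1\to X$.
\item[(T3)] If $\rho:W'\to W$ is proper and $R\rho_*\sG'=\sG$ for a coherent sheaf $\sG'$, then $\tr(\alpha\mid\sG)=\tr(\rho^*\alpha\mid\sG')$.
\end{itemize}

\begin{lemma}\label{kill}
Let $f:W\to X$ be as above, and let $\beta\in H^i(X,\OO_X)$ satisfy $f^*\beta=0$.
\begin{enumerate}
\item We have $\chi(\sF)\cdot\beta=0$ in $H^i_{\bir}(X)$ for every coherent sheaf $\sF$ on $W_\eta$.
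\item If $X$ is regular and $f$ is a modification, then $\beta=0$ in $H^i(X,\OO_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend $\sF$ to $W$, flatten it, and apply (T1). For (2), apply (T1) to $\OO_W$.
\end{proof}

\begin{corollary}\label{reductions}
\begin{enumerate}
\item If $X$ is normal and birationally acyclic, then $R\pi_*\OO_Y=\OO_X$ for every resolution $\pi:Y\to X$.
\item Let $X_1\to X$ be a finite surjective morphism of varieties, of degree prime to $p$. If $X_1$ is birationally acyclic, then so is $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $X$ is affine. By Lemma~\ref{kill}(2), the group $H^i(Y,\OO_Y)$ injects into $H^i_{\bir}(Y)=H^i_{\bir}(X)$. This gives (1).

For (2), let $X'\to X$ be a modification and $\beta\in H^i(X',\OO_{X'})$, $i>0$. Then $\beta$ vanishes on some modification $W$ of $X_1$ which maps to $X'$. The generic fibre of $W\to X'$ is $\Spec k(X_1)$. The Euler characteristic of its structure sheaf is the degree, so Lemma~\ref{kill}(1) applies.
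\end{proof}

\subsection{The cohomology of a field}

\subsubsection{}
For a finitely generated extension $F$ of $k$ we have $H^i(F)=H^i_{\bir}(X)$, where $X$ is any proper model of $F$. For an arbitrary extension we define $H^i(F)$ as the limit over the finitely generated subfields. This is a functor from field extensions of $k$ to $k$-vector spaces, and $H^i(k)=0$ for $i>0$. By Proposition~\ref{line} in the appendix,
\begin{equation}\label{homotopy}
H^i(F)\xrightarrow{\ \cong\ }H^i(F(t)).
\end{equation}

Let $X$ be a proper $k$-scheme, $\alpha\in H^i(X,\OO_X)$ and $x\in X(F)$. Then $x$ extends to a morphism from a proper model of a finitely generated subfield of $F$. Pulling back $\alpha$, we obtain a well-defined element
\[
\alpha(x)\in H^i(F).
\]
Every element of $H^i(F)$ is of this form. We use the same symbol for its image in $H^i(F')$ when $F\subset F'$.

\begin{lemma}[Specialization]\label{specialization}
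Let $O$ be a local $k$-algebra which is a valuation ring or a regular local ring. Let $\kappa$ be its residue field, and assume that $F=\Frac O$ is finitely generated over $k$. For $j=1,2$, let $X_j$ be a proper $k$-scheme, $\alpha_j\in H^i(X_j,\OO_{X_j})$, and $x_j\in X_j(O)$ with reduction $\bar x_j\in X_j(\kappa)$. If $\alpha_1(x_1)=\alpha_2(x_2)$ in $H^i(F)$, then $\alpha_1(\bar x_1)=\alpha_2(\bar x_2)$ in $H^i(\kappa)$.
\end{lemma}

\begin{proof}
A regular local ring is dominated by a valuation ring with the same fraction field and the same residue field, namely the lexicographic valuation of a regular system of parameters. So we may assume that $O$ is a valuation ring. There is a proper model $X$ of $F$ on which $x_1,x_2$ are morphisms and the two pulled back classes agree. The generic point of $X$ extends to an $O$-point, and $\bar x_1,\bar x_2$ factor through its reduction.
\end{proof}

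\section{Coherent sheaves as correspondences}

In this section $E$ is a finitely generated extension of $k$, and $B$ is a projective model of $E$. We write $G_0$ for the Grothendieck group of coherent sheaves.

\subsection{The pairing}

\subsubsection{}
Fix a proper $k$-scheme $X$ and a class $\alpha\in H^i(X,\OO_X)$. Let $\sG$ be a coherent sheaf on $X\times B$. Choose a modification $B'\to B$ over which the strict transform $\sG'$ is flat, and set
\[
\tau(\sG)=\tr(\pr_1^*\alpha\mid\sG')\in H^i(E).
\]
By (T2) this is independent of $B'$. It is additive for direct sums, and it vanishes if the generic fibre $\sG_E$ is zero. Strict transform is not an exact functor, so additivity for exact sequences needs a proof.

\begin{proposition}\label{pairing}
There is a unique homomorphism
\[
\langle\alpha,-\rangle:G_0(X_E)\longrightarrow H^i(E)
\]
with $\langle\alpha,\sG_E\rangle=\tau(\sG)$ for all $\sG$. It does not depend on $B$, and it commutes with finitely generated extensions of $E$.
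\end{proposition}

\begin{proof}
\emph{1st Step:} Let $\sH$ be a coherent sheaf on $X\times B\times\P^1$ whose restriction to $X\times\P^1_E$ is flat over $\P^1_E$. Denote by $\sH_c$ its restriction to $X\times B\times\{c\}$. We claim that $\tau(\sH_0)=\tau(\sH_\infty)$.

Choose a modification $C\to B\times\P^1$ over which the strict transform $\sH'$ is flat, and put
\[
\theta=\tr(\pr_1^*\alpha\mid\sH')\in H^i(C,\OO_C).
\]
The generic fibre of $C\to B$ is $\P^1_E$. By \eqref{homotopy}, the class of $\theta$ in $H^i(E(t))$ comes from some $\beta\in H^i(E)$. Lemma~\ref{specialization}, applied to the local rings of $\P^1_E$, gives $\theta(0)=\beta=\theta(\infty)$.

For $c\in\{0,\infty\}$ let $B_c\subset C$ be the closure of $c\in\P^1_E$. It is a modification of $B$. The restriction of $\sH'$ to $X\times B_c$ is a $B_c$-flat quotient of the pull-back of $\sH_c$. By the flatness assumption on $\sH$, both have the same generic fibre. So this restriction is the strict transform of $\sH_c$, and $\theta(c)=\tau(\sH_c)$ by (T2). The claim follows.

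\emph{2nd Step:} Let $0\to\sG_1\to\sG\to\sG_2\to0$ be exact on $X\times B$. We use the Rees construction
\[
\sH=\ker\bigl(\sG\boxtimes\OO_{\P^1}\longrightarrow\sG_2\boxtimes\OO_{\{0\}}\bigr).
\]
On $X\times\P^1_E$ this sheaf is torsion free, hence flat, over $\P^1_E$. Over $\A^1$ it equals $\sG_1\oplus t\sG\oplus t^2\sG\oplus\cdots$. Therefore $\sH_0=\sG_1\oplus\sG_2$, while $\sH_\infty=\sG$. The 1st Step yields $\tau(\sG)=\tau(\sG_1)+\tau(\sG_2)$.

\emph{3rd Step:} Thus $\tau$ is defined on $G_0(X\times B)$. By localization, $G_0(X_E)$ is the quotient of this group by the classes of sheaves with zero generic fibre, and $\tau$ kills these classes. The last two assertions follow from (T2), since any model of an extension of $E$ is dominated by one which maps to $B$.
\end{proof}

A point $w$ of $X_E$ is a $\kappa(w)$-valued point of $X$, and $\kappa(w)$ contains $E$.

\begin{proposition}\label{pointwise}
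Let $W\subset X_E$ be a closed subscheme and $\beta\in H^i(E)$. Assume that $\alpha(w)=\beta$ in $H^i(\kappa(w))$ for every point $w\in W$, closed or not. Then
\[
\langle\alpha,\xi\rangle=\chi(\xi)\cdot\beta\quad\text{for all }\xi\in G_0(W).
\]
\end{proposition}

\begin{proof}
Both sides are additive. By d\'evissage it suffices to find, for each integral closed subscheme $S\subset W$, one coherent sheaf of rank one on $S$ for which the formula holds.

We may assume that $\beta\in H^i(B,\OO_B)$. By the hypothesis at the generic point of $S$, the function field of $S$ has a projective model $S'$ over $k$, with morphisms $g:S'\to X$ and $h:S'\to B$ extending the given ones, such that $g^*\alpha=h^*\beta$. After blowing up $B$ and taking the strict transform of $S'$, we may assume that $h$ is flat.

Put $\rho=(g,h):S'\to X\times B$, and choose an invertible sheaf $\sL$ on $S'$ with $R^j\rho_*\sL=0$ for $j>0$. Locally on $X\times B$, a \v Cech complex is then a finite right resolution of $\sG=\rho_*\sL$ by $B$-flat modules. Hence $\sG$ is flat over $B$. Its generic fibre is a sheaf of rank one on $S$, because the generic fibre of $h$ maps birationally to $S$. By (T3) and (T1),
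\[
\langle\alpha,\sG_E\rangle=\tr(g^*\alpha\mid\sL)=\tr(h^*\beta\mid\sL)=\chi(\sG_E)\cdot\beta.\qedhere
\]
\end{proof}

\subsection{Descent}

\subsubsection{}\label{xi}
Let $Z$ be a smooth, projective and geometrically connected $E$-scheme with function field $L$. For an extension $\kappa$ of $E$ we write $\kappa(Z)=\Frac(\kappa\otimes_EL)$. It contains both $\kappa$ and $L$. In particular there are two embeddings $L\to L(Z)$.

For every modification $\rho:Z'\to Z$ there is a class $\xi\in G_0(Z')$ with
\[
\chi(\xi)=\chi(Z,\OO_Z).
\]
Indeed, $[R\rho_*\OO_{Z'}]\in K_0(Z)$ has rank one. Classes of rank zero are nilpotent, so it has an inverse $e$. By the projection formula we can take $\xi=\rho^*e$.

\begin{thm}\label{descent}
Assume that $\chi(Z,\OO_Z)$ is prime to $p$. Then $H^i(E)\to H^i(L)$ is injective, and its image is the equalizer of the two maps $H^i(L)\to H^i(L(Z))$.
\end{thm}

\begin{proof}
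We consider the projective models $X$ of $L$ over $k$ which map to $B$, and whose generic fibre $Z_X=X\times_B\Spec E$ maps to $Z$. They are cofinal among all proper models. Injectivity follows from Lemma~\ref{kill}(1) and \ref{xi}, applied after modifying $B$ so that the given class is defined on it.

Let $a\in H^i(L)$ lie in the equalizer. Represent it by a class $\alpha\in H^i(X,\OO_X)$. From now on we only use models dominating this one, and we write $\alpha$ for all its pull-backs. Call a point $s\in Z_X$ \emph{good} if
\[
\alpha(s)=a\quad\text{in }H^i(\kappa(s)(Z)).
\]
Here the left hand side comes from $\kappa(s)$ and the right hand side from $L$. The assumption on $a$ says that the generic point is good. A point lying over a good point is good.

\emph{1st Step: The set of good points is open in the constructible topology.} Let $s$ be good, let $S$ be its reduced closure in $Z_X$, and let $s'$ be a regular point of $S$. Consider the local ring of $S\times_EZ$ at the generic point of $s'\times_EZ$. It is regular, and it contains $\OO_{S,s'}$ and $L$. Its fraction field is $\kappa(s)(Z)$ and its residue field is $\kappa(s')(Z)$. By Lemma~\ref{specialization} the point $s'$ is good. So the regular locus of $S$ is a constructible set of good points containing $s$.

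\emph{2nd Step: There is a model $X$ for which all points of $Z_X$ are good.} Otherwise the sets of points which are not good form a cofiltered system of non-empty compact Hausdorff spaces. Let $(s_X)_X$ be a point of its limit. Then $V=\bigcup_X\OO_{X,s_X}$ is a valuation ring of $L$, since every element of $L$ defines a morphism to $\P^1$ on some model. It contains $E$, and its residue field is $\kappa=\bigcup_X\kappa(s_X)$.

Let $V'$ be the localization of $V\otimes_EL$ at the prime ideal $\mathfrak m_V\otimes_EL$. A non-zero element of $V\otimes_EL$ can be written as $\sum v_j\otimes l_j$ with the $l_j$ linearly independent over $E$. Dividing it by a $v_j$ of least valuation gives a unit of $V'$. Hence $V'$ is a valuation ring of $L(Z)$, with residue field $\kappa(Z)$.

Since the generic point is good, Lemma~\ref{specialization} for $V'$ shows that $\alpha(s_X)=a$ in
\[
H^i(\kappa(Z))=\varinjlim_XH^i(\kappa(s_X)(Z)).
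\]
Thus some $s_X$ is good, a contradiction.

\emph{3rd Step:} Take $X$ as in the 2nd Step, and regard $Z_X$ as a closed subscheme of $X_E$. Let $w$ be a point of $Z_X\otimes_EL\subset X_L$, with image $s\in Z_X$. Then $w$ is a point of $\Spec(\kappa(s)\otimes_EL)$. This scheme is a localization of $Z_{\kappa(s)}$, so it is regular with function field $\kappa(s)(Z)$. As $s$ is good, Lemma~\ref{specialization} gives $\alpha(w)=a$ in $H^i(\kappa(w))$.

Choose $\xi\in G_0(Z_X)$ as in \ref{xi}. Proposition~\ref{pointwise}, applied over the field $L$, gives
\[
\chi(Z,\OO_Z)\cdot a=\langle\alpha,\xi_L\rangle .
\]
By Proposition~\ref{pairing} the right hand side is the image of $\langle\alpha,\xi\rangle\in H^i(E)$.
\end{proof}

\subsection{Torsors under tori}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\sT$ be a torsor under the $E$-torus $S$, and put $L=E(\sT)$. Every torus over a field has a smooth projective equivariant compactification \cite{CHS}. Twisting it by $\sT$ gives a smooth projective compactification $Z$ of $\sT$. It is geometrically a toric variety, so $\chi(Z,\OO_Z)=1$. By Theorem~\ref{descent} the map $H^i(E)\to H^i(L)$ is injective, and this holds for every $E$ and every torsor. It remains to show that the two maps $H^i(L)\to H^i(L(\sT))$ agree.

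As in \cite{CS}, we cover $S$ by a quasi-trivial torus. Write the cocharacter lattice of $S$ as a quotient of a permutation lattice for the Galois group. This gives a surjection $R\to S$ whose kernel is a torus, where $R$ is an open subset of an affine space. Let $\eta\in\sT(L)$ be the generic point, and consider
\[
R_L\longrightarrow\sT_L,\qquad r\longmapsto r\eta .
\]
Its generic fibre is a torsor under a torus over $L(\sT)$. By what we have just proved, $H^i(L(\sT))\to H^i(L(R))$ is injective.

Let $a\in H^i(L)$. There are a proper $k$-scheme $X$, a class $\alpha\in H^i(X,\OO_X)$, and a $k$-morphism $u:U\to X$ on a dense open subset $U\subset\sT$, such that $a=\alpha(u(\eta))$. Let $r$ be the generic point of $R_L$. The two images of $a$ in $H^i(L(R))$ are $\alpha(u(\eta))$ and $\alpha(u(r\eta))$. By \eqref{homotopy}, the second one comes from some $b\in H^i(L)$. The rational map $r\mapsto u(r\eta)$ is defined at the regular point $1\in R_L$, so Lemma~\ref{specialization} gives $b=\alpha(u(\eta))$. Hence the two images agree.
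\end{proof}

\section{Quotients of toric varieties}

\subsection{Two global statements}

\subsubsection{}
Let $T=\Spec k[M]$ be a split torus. We write $x^m$ for the character given by $m\in M$. The automorphism group of the variety $T$ is $T(k)\rtimes\mathrm{GL}(M)$. Thus a group which acts on a toric variety and preserves $T$ acts on $M$ and on the fan, and it permutes the $T$-orbits.

\begin{lemma}\label{field}
Let $G$ be a finite $p$-group of $k$-automorphisms of the variety $T$. Then $H^i(k(T)^G)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Let $V$ be the regular representation of $G$, and put $E=k(V)^G$. Since $G$ is a $p$-group, $E$ is purely transcendental over $k$, by the theorem of Kuniyoshi and Gasch\"utz \cite{Ga}. So $H^i(E)=0$ by \eqref{homotopy}.

By Galois descent along $k(V)/E$, the action of $G$ on $T$ defines an $E$-form $\sT$ of the variety $T$. The action on $M$ defines an $E$-torus, under which $\sT$ is a torsor. We have $E(\sT)=k(T\times V)^G$. By Galois descent for vector spaces along $k(T)/k(T)^G$, this field is purely transcendental over $k(T)^G$. Now \eqref{homotopy} and Theorem~\ref{thm3} give
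\[
H^i(k(T)^G)=H^i(E(\sT))=H^i(E)=0.\qedhere
\]
\end{proof}

The next proof is the usual splitting argument for toric varieties, carried out equivariantly.

\begin{lemma}\label{projective}
Let $Z$ be a normal projective toric variety, and let $G$ be a finite $p$-group of automorphisms of $Z$ which preserve $T$. Then $H^a(Z/G,\OO_{Z/G})=0$ for all $a>0$.
\end{lemma}

\begin{proof}
Quotients and cohomology commute with flat base change, so we may assume that $k$ is algebraically closed. Then $T(k)$ is uniquely $p$-divisible, and $H^1(G,T(k))=0$. After moving the origin of $T$, we may therefore assume that $G$ acts by group automorphisms, that is, by permuting the monomials $x^m$.

Put $X=Z/G$. Choose an effective ample Cartier divisor $D_0$ supported on $Z\setminus T$. Its norm is a Cartier divisor $D_X$ on $X$ with pull-back $D=\sum_gg^*D_0$. In particular $D_X$ is ample. Replacing $D_0$ by a multiple, we may assume that $H^a(X,\OO_X(D_X))=0$ for $a>0$.

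Let $N$ be an integer larger than all coefficients of $D$, and let $\phi:Z\to Z$ extend the $N$-th power map of $T$. It is finite and $G$-equivariant, so it induces a finite endomorphism $\phi_X$ of $X$. The map $\OO_Z\to\phi_*\OO_Z(D)$ has the retraction
\[
x^m\longmapsto
\begin{cases}x^{m/N}&\text{if }m\in NM,\\0&\text{otherwise.}\end{cases}
\]
Indeed, if $m\in NM$ and $x^m$ has order $>-N$ along a boundary divisor, then $x^{m/N}$ has order $\ge0$ along it. The retraction is $G$-equivariant. Taking invariants, we see that $\OO_X$ is a direct summand of $\phi_{X*}\OO_X(D_X)$, which has no higher cohomology.
\end{proof}

\subsection{The main theorem}

\subsubsection{}\label{inertia}
Let a finite group $G$ act on a quasi-projective variety $Z$, and let $z\in Z$. The inertia group $I$ of $z$ consists of the elements which fix $z$ and act trivially on $\kappa(z)$. The morphism $Z/I\to Z/G$ is \'etale at the image of $z$ \cite[V, Proposition~2.2]{SGA1}. By Lemma~\ref{local}(1), the stalk of $\sR^i_{Z/G}$ at the image of $z$ vanishes if and only if that of $\sR^i_{Z/I}$ does.

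\begin{proof}[Proof of Theorem~\ref{thm1}]
The variety $X$ is normal. By Corollary~\ref{reductions} it suffices to prove birational acyclicity, and we may replace $G$ by a Sylow $p$-subgroup. We argue by induction on $\dim Z$, for all ground fields of characteristic $p$ at once. The case $\dim Z=0$ is trivial. Fix $i>0$.

\emph{1st Step: The stalks of $\sR^i_X$ at non-closed points vanish.} Let $z\in Z$ be a non-closed point, lying in the orbit attached to the cone $\sigma$. By \ref{inertia} we may assume that $G$ is the inertia group of $z$. Then $G$ preserves $\sigma$, and we may assume that
\[
Z=U_\sigma=\Spec k[\sigma^\vee\cap M].
\]

The field $\kappa(z)$ is generated by the values $x^m(z)$ with $m\in\sigma^\perp\cap M$. Choose such an $m$ for which $x^m(z)$ is transcendental over $k$. Then
\[
\prod_{g\in G}g^*x^m=c\,x^{m'},\qquad c\in k^*,\quad m'\in(\sigma^\perp\cap M)^G.
\]
The value of this function at $z$ is $x^m(z)^{|G|}$, so $m'\ne0$. Let $m_0$ be the primitive vector on the ray through $m'$, and put $u=x^{m_0}$. This is a unit on $Z$, and $u(z)$ is transcendental over $k$. For $g\in G$ we have $g^*u=c_gu$ with $c_g\in k^*$, and evaluation at $z$ shows that $c_g=1$.

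Thus $u$ defines a morphism $X\to\G_m$ whose generic fibre contains the image of $z$. Since $m_0$ is primitive and lies in $\sigma^\perp$, there is a decomposition $Z\cong Z'\times\G_m$ in which $Z'$ is an affine toric variety and $u$ is the second projection. The group $G$ acts on $Z'_{k(u)}$ by $k(u)$-automorphisms which preserve the open torus. The generic fibre of $X\to\G_m$ is $Z'_{k(u)}/G$, which is birationally acyclic by induction. The assertion follows from Lemma~\ref{local}(2).

\emph{2nd Step: The case where $Z$ is projective.} By the 1st Step, each sheaf $\sR^b_X$ with $b>0$ is a union of coherent subsheaves with finite support. Hence it has no higher cohomology, and it vanishes if it has no global sections. By Lemma~\ref{projective}, the sheaf $\sR^0_X=\OO_X$ has no higher cohomology either. So \eqref{leray} degenerates, and
\[
\Gamma(X,\sR^i_X)=H^i(k(T)^G).
\]
This group vanishes by Lemma~\ref{field}.

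\emph{3rd Step: The general case.} Using \ref{inertia} again, we may assume that $Z=U_\sigma$ with $\sigma$ stable under $G$. Choose a $G$-stable rational polytope $Q\subset M\otimes\mathbb R$ with $0$ in its interior. The normal fan of $Q\cap\sigma^\vee$ is $G$-stable and contains $\sigma$. It defines a projective toric variety $\bar Z\supset Z$, to which the action of $G$ extends. Since $X$ is open in $\bar Z/G$, the 2nd Step completes the proof.
\end{proof}

\section{Generalization to multiplicative actions}

\subsection{Formal tori}
In this subsection $k$ is algebraically closed.

\begin{definition}
Let a finite group $G$ act on a smooth variety $Z$ of dimension $d$. We call the action \emph{multiplicative} if the following holds for every closed point $z$. There is an isomorphism of the formal completion $\hat Z_z$ with $\hat\G_m^d$, under which a Sylow $p$-subgroup of the stabilizer of $z$ acts by automorphisms of the formal group.
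\end{definition}

Formal tori with an action of a group $P$ correspond to $\Z_p[P]$-lattices, via their characters. The next lemma compares them with algebraic tori.

\begin{lemma}\label{lattice}
Let $P$ be a finite $p$-group and $\Lambda$ a $\Z_p[P]$-lattice. Then $\Lambda^{\oplus n}\cong M\otimes\Z_p$ for some $n\ge1$ and some $\Z[P]$-lattice $M$.
\end{lemma}

\begin{proof}
The cyclotomic polynomials of $p$-power order are irreducible over $\Q_p$. Hence the character of $\Lambda\otimes\Q_p$ takes values in $\Q$. A multiple of it is therefore the character of a representation $V$ over $\Q$ \cite[\S12.2]{Se}. We may identify $V\otimes\Q_p$ with $\Lambda^{\oplus n}\otimes\Q_p$. Choose a $P$-stable lattice $M_0\subset V$, and set $M=M_0[1/p]\cap\Lambda^{\oplus n}$.
\end{proof}

\begin{thm}\label{multiplicative}
Let a finite group $G$ act multiplicatively on a smooth quasi-projective variety $Z$. Then $Z/G$ is birationally acyclic.
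\end{thm}

\begin{proof}
We may assume that the action is faithful. Let $z\in Z$ be a closed point, and let $P$ be a Sylow $p$-subgroup of its stabilizer $G_z$. We will show that $Z/P$ is birationally acyclic near the image of $z$. This image is the only point of its fibre over $Z/G_z$, so Corollary~\ref{reductions}(2) and \ref{inertia} then give the theorem.

Let $\Lambda$ be the character lattice of $\hat Z_z$. Choose $n$ and $M$ as in Lemma~\ref{lattice}, and put $T=\Spec k[M]$. Let $P$ act diagonally on $Z^n$. The completions of $Z^n$ at $(z,\dots,z)$ and of $T$ at $1$ are $P$-equivariantly isomorphic. Hence the completed local rings of $Z^n/P$ and $T/P$ at the images of these points are isomorphic. By Artin approximation \cite[Corollary~2.6]{Ar}, the two images have a common \'etale neighbourhood. Theorem~\ref{thm1} and Lemma~\ref{local}(1) show that $Z^n/P$ is birationally acyclic near the image of $(z,\dots,z)$.

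The first projection $r:Z^n/P\to Z/P$ has the diagonal $s$ as a section. Let $X\subset Z/P$ be an affine neighbourhood of the image of $z$. Let $X_1\subset r^{-1}(X)$ be a birationally acyclic affine neighbourhood of the image of $(z,\dots,z)$, and put $U=s^{-1}(X_1)\subset X$.

Let $X'\to X$ be a modification and $\alpha\in H^i(X',\OO_{X'})$, $i>0$. Then $\alpha$ vanishes on some modification $W$ of $X_1$ which maps to $X'$. The generic point of $s(U)$ is a regular point of $X_1$, because $P$ acts freely over it. As in the proof of Lemma~\ref{specialization}, it lifts to a point of $W$ with the same residue field. The closure of this point is a modification of $U$ on which $\alpha$ vanishes. Such classes $\alpha$ generate $\sR^i_X$, so $\sR^i_X|_U=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{multiplicative} and Corollary~\ref{reductions}(1), we have to present $X$ as the quotient by a multiplicative action.

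(1) Identify the completion of $Z$ at each closed point with $\hat\G_m^{\dim Z}$. The stabilizer of $(z_1,\dots,z_n)$ permutes factors belonging to equal points, so it acts by group automorphisms.

(2) Take the given point as the origin. Its stabilizer then acts by automorphisms of the abelian variety. The formal group of $A$ is a formal torus because $A$ is ordinary.

(3) Let $N\ge3$ be prime to $p$. Let $Z$ be the ordinary locus in the fine moduli space with symplectic level $N$ structure. It is a smooth quasi-projective variety, and $X=Z/\mathrm{Sp}_{2g}(\Z/N)$. By the theory of Serre and Tate \cite{Katz}, the completion of $Z$ at an abelian variety $A$ is the formal torus of symmetric bilinear forms on $T_pA(k)$ with values in $\hat\G_m$. This description is functorial for isomorphisms of principally polarized abelian varieties. Hence the stabilizer acts by group automorphisms.
\end{proof}

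\subsection{Consequences}

\begin{corollary}\label{duality}
Let $X$ be as in Theorem~\ref{thm1} or Theorem~\ref{multiplicative}, of dimension $d$, and let $\pi:Y\to X$ be a resolution. Then
\[
R^j\pi_*\omega_Y\cong\sH^{j-d}(\omega_X^\bullet)\quad\text{for all }j,
\]
where $\omega_X^\bullet$ is the dualizing complex of $X$ over $k$. In particular $\pi$ is a rational resolution, that is, $R^j\pi_*\OO_Y=0=R^j\pi_*\omega_Y$ for all $j>0$, if and only if $X$ is Cohen--Macaulay.
\end{corollary}

\begin{proof}
Apply Grothendieck duality to $R\pi_*\OO_Y=\OO_X$.
\end{proof}

\begin{corollary}
Let $X$ be as in Corollary~\ref{duality} and assume that it is proper. Then $H^i(Y,\OO_Y)\cong H^i(X,\OO_X)$ for all $i$ and for every smooth proper variety $Y$ birational to $X$.
\end{corollary}

\begin{proof}
Locally $Y$ is \'etale over an affine space. It is therefore birationally acyclic, by Theorem~\ref{thm1} for the trivial group. By \eqref{leray} both groups equal $H^i(k(X))$.
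\end{proof}

\begin{example}\label{examples}
(1) The quotient of $\A^n$ by the alternating group is a hypersurface, so all its resolutions are rational, in every characteristic. It is not strongly $F$-regular when $p$ divides the order of the group (see \cite[\S1]{Y2}).

(2) Let $p\ge5$, and let $\Z/p$ permute the coordinates of $\A^p$ cyclically. The ring of invariants has depth three \cite{ES}. Every resolution of the quotient thus satisfies $R\pi_*\OO_Y=\OO_X$ and $R^{p-3}\pi_*\omega_Y\ne0$.

(3) Let $p\ge5$, and let $\Z/p$ act on $\A^3$ by a single Jordan block. The quotient is factorial and Cohen--Macaulay \cite{ES}, hence Gorenstein, but it is not log canonical \cite{Y1}. So $\pi_*\omega_Y\ne\omega_X$ for every resolution, and by duality $R\pi_*\OO_Y\neq\OO_X$. Thus Theorem~\ref{thm1} does not extend to all linear actions.
\end{example}

\subsection{Open questions}

\subsubsection{}
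Are the varieties of Theorem~\ref{thm1} Du Bois? That is, do the Zariski and cdh cohomology of their structure sheaves agree?

\subsubsection{}
Does Theorem~\ref{thm1} hold over $\Z$? Our proof uses the rationality of $k(V)^G$ for $p$-groups, which fails in characteristic zero.

\appendix
\section{The projective line}

\subsection{Invariance of birational cohomology}
The following statement belongs to a familiar circle of results, and we claim no novelty for it. Related results are proved for affinoid spaces in \cite{vdP}, for cdh cohomology in \cite{EM}, and for tame cohomology in \cite{MRS}. We give a proof of the form needed above.

\begin{proposition}\label{line}
For every variety $X$ the map $H^i_{\bir}(X)\to H^i_{\bir}(X\times\P^1)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\langle X\rangle$ be the Zariski--Riemann space of $X$, that is, the limit of its modifications as a locally ringed space. Its local rings are the valuation rings of $k(X)$ which have a centre on $X$. Cohomology commutes with cofiltered limits of spectral spaces, so $H^i(\langle X\rangle,\OO)=H^i_{\bir}(X)$. For these facts see \cite[Chapter~0, \S3, and Chapter~II, Appendix~E]{FK}. It suffices to show that $Rq_*\OO=\OO$ for the projection $q:\langle X\times\P^1\rangle\to\langle X\rangle$.

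For a valuation ring $V\supset k$ with fraction field $K$, let $\Pi_V$ be the space of valuation rings of $K(t)$ which contain $V$. The stalk of $R^jq_*\OO$ at $V$ is $H^j(\Pi_V,\OO)$. The space $\Pi_V$ is the limit of the schemes $C(h)$, where $h=(h_1,\dots,h_r)$ is a tuple in $K(t)$ and $C(h)$ is the closure of the image of
\[
(t,h_1,\dots,h_r):\P^1_K\longrightarrow(\P^1_V)^{r+1}.
\]
Each $C(h)$ is flat and projective over $V$, with fibres of dimension one and generic fibre $\P^1_K$. Hence $H^0(\Pi_V,\OO)=V$, the module $H^1(\Pi_V,\OO)$ is torsion, and the higher groups vanish. We have to show that $H^1(\Pi_V,\OO)=0$.

\emph{1st Step: $K$ is algebraically closed.} The map $(t,h_1,\dots,h_r)$ is a $K$-point of the stack of stable maps of genus zero and fixed degree to $(\P^1_k)^{r+1}$. This stack is algebraic and proper \cite[Theorem~2.8]{AO}, so it admits a surjection from a proper $k$-scheme \cite[Theorem~1.1]{Ol}. The $K$-point lifts to this scheme and therefore extends to $V$. We obtain a flat projective model $C$ of $\P^1_K$ over $V$ which dominates $C(h)$, and whose fibres are nodal curves of genus zero. The map $\Pi_V\to C(h)$ factors through $C$, and $H^1(C,\OO_C)=0$. As $h$ is arbitrary, $H^1(\Pi_V,\OO)=0$.

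\emph{2nd Step: The general case.} Let $0\ne a\in V$. The $a$-torsion of $H^1(\Pi_V,\OO)$ is the cokernel of $V/a\to H^0(\Pi_V,\OO/a)$. Choose an extension $\bar V$ of $V$ to an algebraic closure $\bar K$.

The restriction map $\Pi_{\bar V}\to\Pi_V$ is surjective. Indeed, for $W\in\Pi_V$ the subring $W\otimes_V\bar V$ of $\bar K(t)$ is faithfully flat over $W$. It is therefore contained in a valuation ring $\bar W$ which dominates $W$. Since $W/a\to\bar W/a$ is injective, the 1st Step gives an injection
\[
H^0(\Pi_V,\OO/a)\hookrightarrow H^0(\Pi_{\bar V},\OO/a)=\bar V/a .
\]
Let $s$ be a section with image $c\in\bar V/a$. Consider its germ at the valuation ring
\[
\{f\in K[t]_{(t)}\ ;\ f(0)\in V\}.
\]
Evaluating this germ at $t=0$ gives an element of $V/a$ which maps to $c$. Hence $s$ is constant. So $H^1(\Pi_V,\OO)$ is torsion free, and being torsion it is zero.
\end{proof}

\end{document}
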